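\documentclass[floatfix,twocolumn,aps,tightenlines]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\D}{\mathcal{D}}
\newcommand{\rem}{{\rm rem}}

\begin{document}

\title{Final mass and spin of black-hole mergers:\\
The particle limit beyond the Ori-Thorne order}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive the small mass ratio expansion of the final mass and spin of
quasicircular, nonprecessing black hole binaries, for any spin
$-1<\alpha_2<1$ of the larger hole. Current remnant fits impose only a
term linear in the symmetric mass ratio $\eta$, and analytic work has
supplied the next one, of order $\eta^{9/5}$. Using matched asymptotic
expansions in self-force theory, we reduce the remainder to
$O(\eta^{13/5})$. We solve the first correction to the
transition-to-plunge equation exactly. This gives the $\eta^{11/5}$ term
in closed form, in terms of circular-orbit fluxes alone. We also show
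that there is no $\eta^{12/5}$ term. The $\eta^2$ coefficient is
expressed through two quantities of perturbation theory, which we do not
evaluate. For nonspinning binaries the new terms are $0.188\,\eta^{11/5}$
in the final mass and $1.67\,\eta^{11/5}$ in the final spin. The gain is
in the small mass ratio regime, where simulations are scarce and fits
depend on the limit built into them.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:Intro}

Since numerical relativity first evolved black hole binaries through
merger~\cite{Pretorius,Campanelli,Baker}, one of its most widely used
products has been the map from the parameters of a binary to those of its
remnant. For nonprecessing systems these parameters are the mass ratio
$q=m_1/m_2\leq1$ and the dimensionless spins $\alpha_1,\alpha_2$. We write
$m=m_1+m_2$ and $\eta=m_1m_2/m^2$.

Building on Ref.~\cite{HLZ}, Healy and Lousto~\cite{HL} fitted the final
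mass $M_\rem$ and spin $\alpha_\rem$ to 175 simulations, with typical
errors of $0.1$--$0.2\%$. Other fits~\cite{HBR,UIB} and surrogate
models~\cite{Varma,Boschini} are also available, and the recent model of
Islam, Wadekar and Khanna~\cite{IWK} includes perturbative data down to
$q=1/1000$. Full simulations are rare below $q\approx1/20$~\cite{Zeno}.
The analytic fits are therefore anchored to the energy and angular
momentum of a test particle at the innermost stable circular orbit
(ISCO), and they depart from that limit in integer powers of $\eta$.

Two corrections to this anchor are known. Kesden, Lockhart and
Phinney~\cite{KLP} showed that the flux through the horizon during the
inspiral changes the term linear in $\eta$. Ori and Thorne~\cite{OT} and
Buonanno and Damour~\cite{BD} analyzed the transition from inspiral to
plunge, which adds a term of order $\eta^{9/5}$. The transition is
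governed by the tritronqu\'ee solution of the first Painlev\'e
equation~\cite{CFJ,JK,RBKJ}. Together these results give the remnant with
an error $O(\eta^2)$.

The closest work beyond that order is by Kesden~\cite{Kesden}. He found an
$O(\eta^{6/5})$ correction to one combination of the specific energy and
angular momentum of the particle, and discussed its effect on the final
spin. That correction is evaluated on the leading-order trajectory, and it
diverges as the plunge begins. The equations for the higher-order
trajectory were derived in Refs.~\cite{CK,KCDP,HKPC} and have been
integrated numerically to produce waveforms. To our knowledge they have
been neither solved in closed form nor used to expand the remnant.

Here we do both, and find that $M_\rem/m$ and $\alpha_\rem$ have the form
\begin{equation}\label{eq:form}
c_0+c_1\eta+c_{9/5}\eta^{9/5}+c_2\eta^2+c_{11/5}\eta^{11/5}
+O(\eta^{13/5}).
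\end{equation}
The coefficients $c_0$, $c_1$ and $c_{9/5}$ are those of the earlier work.
The new results are a closed formula for $c_{11/5}$ at arbitrary
subextremal spin, the absence of a term $\eta^{12/5}$, and a finite
expression for $c_2$.

In Sec.~\ref{sec:Evol} we reduce the motion near the ISCO to a normal form
and solve it. In Sec.~\ref{sec:Rem} we match the solution to the inspiral
and the plunge, arrive at the remnant formulae
(\ref{eq:mass})--(\ref{eq:sigma}), and compare them with published
simulations. Sec.~\ref{sec:Discussion} discusses their uses and limits.
The appendices contain the Kerr coefficients, independent checks, and the
numerical inputs.

\section{Evolution across the ISCO}\label{sec:Evol}

We set $G=c=m_2=1$ and write $a=\alpha_2$, with $a<0$ for retrograde
orbits. Masses and spins refer to infinite separation, and $|a|<1$ is held
fixed as $q\to0$. A dot denotes $d/dt$, a prime denotes the derivative of
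a function with respect to its argument, and a star denotes the geodesic
ISCO.

A circular geodesic of Boyer-Lindquist radius $r$ has specific energy
$E_c$, specific angular momentum $L_c$, orbital frequency
$\Omega=1/(r^{3/2}+a)$ and radial epicyclic frequency $\kappa$. It
radiates a power $q^2F_\infty$ to infinity and $q^2F_H$ into the horizon.
We define
\begin{equation}
F=F_\infty+F_H,\qquad g=F/\Omega .
\end{equation}

Let $M_B$ and $J_B$ be the Bondi mass and angular momentum of the system,
and let $Q$ stand for either $M_B$ or $J_B/M_B^2$. At late times $Q$ tends
to $M_\rem$ or $\alpha_\rem$ (the recoil energy is only $O(q^4)$). In both
cases
\begin{equation}\label{eq:balance}
\dot Q=-q^2\Phi+O(q^3),
\end{equation}
where on circular orbits $\Phi$ is, respectively,
\begin{equation}\label{eq:Phi}
\Phi_M=F_\infty,\qquad \Phi_\alpha=(\Omega^{-1}-2a)F_\infty .
\end{equation}

We work in the multiscale formulation of self-force
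theory~\cite{CK,KCDP,HKPC,KCP}, from which we take the following
assumptions.

(i) In the inspiral and the transition, the equations for $r$ and the
specific angular momentum $L$ are the geodesic ones plus corrections in
integer powers of $q$. To the orders used, these corrections and the flux
$\Phi$ are smooth functions of $(r,\dot r,L)$ near the circular orbits. On
those orbits $\dot L=-qg$ at leading order.

(ii) The inspiral carries no free epicyclic oscillation.

(iii) At fixed $r<r_*$, the motion and the radiation are regular
perturbations of those of the geodesic that plunges from the ISCO.

(iv) The expansions of adjacent stages match asymptotically.

The spin $\alpha_1$ is one of the $O(q)$ corrections in (i). So are the
mass and spin already absorbed by the large hole, which vary by only
$O(q^{9/5})$ during the transition. As in the references above, we derive
an asymptotic expansion within this framework, and do not prove an
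existence theorem for the Einstein equations.

\subsection{Normal form}\label{subsec:normal}

Since $L_c$ has a nondegenerate minimum at $r_*$, the variables
\begin{equation}\label{eq:x}
\ell=L-L_*,\qquad x={\rm sgn}(r-r_*)\sqrt{L_c(r)-L_*}
\end{equation}
are smooth. Circular geodesics lie on $\ell=x^2$. In the transition
$x\sim q^{2/5}$, $\dot x\sim q^{3/5}$ and $\ell\sim q^{4/5}$~\cite{OT}. We
therefore give $x,\dot x,\ell,q$ the weights $2,3,4,5$, and write $O_n$
for terms of weight at least $n$.

On a geodesic, $\ddot x$ is a smooth function of $(x,\dot x^2,\ell)$. At
$\dot x=0$ it vanishes on $\ell=x^2$, so it is divisible there by
$\ell-x^2$. The most general equations allowed by (i) are then
\begin{align}
\ddot x={}&k(\ell-x^2)(1+cx)+d\,\dot x^2\nonumber\\
&+q(f_0+f_1x)+O_8,\label{eq:raw1}\\
\dot\ell={}&-qg_*\,(1+bx+b_1\dot x+O_4),\label{eq:raw2}\\
\dot Q={}&-q^2\Phi_*(1+\varphi x+\varphi_1\dot x+O_4).\label{eq:raw3}
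\end{align}
Linearizing the geodesic part of Eq.~(\ref{eq:raw1}) about a circular
orbit gives $\kappa^2=2kx(1+cx)+O(x^3)$. Thus $k>0$, and circular orbits
determine
\begin{equation}\label{eq:bcphi}
b=\frac{d\ln g}{dx},\quad c=\frac{d\ln(\kappa^2/x)}{dx},\quad
\varphi=\frac{d\ln\Phi}{dx},
\end{equation}
all at $x=0$. The other five constants will not be needed.

Three of them can be removed at once. Taking $\ell+qg_*b_1x$ as the new
$\ell$ eliminates $b_1$ and only changes the value of $f_1$. We then set
\begin{equation}\label{eq:shift}
\bar\ell=\ell+\frac{qf_0}{k},\qquad
\bar x=x-\frac{q(f_1-cf_0)}{2k}.
\end{equation}
The first shift turns $q(f_0+f_1x)$ into $q(f_1-cf_0)x$. The second absorbs
this into $-k\bar x^2$. Every other change falls within the stated
remainders. We drop the bars from here on.

Finally we rescale,
\begin{equation}\label{eq:scale}
\begin{gathered}
x=\delta X,\qquad \ell=-\delta^2Y,\qquad t=T/\sqrt{k\delta},\\
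\delta=(q^2g_*^2/k)^{1/5},
\end{gathered}
\end{equation}
and obtain
\begin{align}
X''&=-(X^2+Y)(1+\delta cX)+\delta d\,X'^2+O(\delta^2),\label{eq:X}\\
Y'&=1+\delta bX+O(\delta^2).\label{eq:Y}
\end{align}
No term of order $\delta^{1/2}$ or $\delta^{3/2}$ remains.

\subsection{Closed-form solution}\label{subsec:solution}

We expand $X=X_0+\delta X_1+O(\delta^2)$. The leading order is the
equation of Refs.~\cite{OT,BD},
\begin{equation}\label{eq:PI}
X_0''=-X_0^2-T .
\end{equation}
Its Hamiltonian,
\begin{equation}\label{eq:h}
h=\tfrac12X_0'^2+\tfrac13X_0^3+TX_0,
\end{equation}
obeys $h'=X_0$. Condition (ii) selects the tritronqu\'ee
solution~\cite{JK,RBKJ}, for which, as $T\to-\infty$,
\begin{equation}\label{eq:early}
\begin{split}
X_0&=(-T)^{1/2}+O(T^{-2}),\\
h&=-\tfrac23(-T)^{3/2}+O(T^{-1}).
\end{split}
\end{equation}
Near its first real pole $T_0$, with $s=T_0-T$, substitution in
Eqs.~(\ref{eq:PI}) and (\ref{eq:h}) gives
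\begin{equation}\label{eq:late}
\begin{split}
X_0&=-\frac{6}{s^2}+\frac{T_0s^2}{10}-\frac{s^3}{6}
+\frac{h_0s^4}{84}+O(s^6),\\
h&=-\frac6s+h_0+O(s^3).
\end{split}
\end{equation}
The two Laurent constants are pure numbers, known from
Refs.~\cite{JoshiKitaev,AT} (see Appendix~\ref{app:checks}):
\begin{equation}\label{eq:constants}
T_0=3.4117,\qquad h_0=3.647 .
\end{equation}

With a suitable origin of time, Eq.~(\ref{eq:Y}) integrates to
\begin{equation}\label{eq:Ysol}
Y=T+\delta\,b\,h+O(\delta^2).
\end{equation}
In terms of $\D=d^2/dT^2+2X_0$, the next order of Eq.~(\ref{eq:X}) is
\begin{equation}\label{eq:lin}
\D X_1=-bh-c\,(X_0^3+TX_0)+d\,X_0'^2 .
\end{equation}
This corresponds to the second post-leading transition order of
Refs.~\cite{KCDP,HKPC}.

We look for a solution that is polynomial in $T$, $X_0$ and $X_0'$. A
similar ansatz is used for finite-size corrections to Painlev\'e
distributions in random matrix theory~\cite{Bornemann}.
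Equations~(\ref{eq:PI}) and (\ref{eq:h}) give $\D X_0'=-1$ and
$X_0'^2=2h-\frac23X_0^3-2TX_0$. Hence
\begin{align}
\D\,T&=2TX_0,\label{eq:id1}\\
\D\,X_0^2&=2X_0'^2-2TX_0\nonumber\\
&=4h-\tfrac43X_0^3-6TX_0,\label{eq:id2}\\
\D\,(hX_0')&=-h+2X_0X_0''+X_0'^2\nonumber\\
&=h-\tfrac83X_0^3-4TX_0.\label{eq:id3}
\end{align}
In particular $\D(X_0^2+T)=2X_0'^2$. It follows that
\begin{equation}\label{eq:X1}
X_1=A_1hX_0'+\left(A_2+\frac d2\right)X_0^2+\left(A_3+\frac d2\right)T
\end{equation}
solves Eq.~(\ref{eq:lin}) if the coefficients of $h$, $X_0^3$ and $TX_0$
agree:
\begin{equation}
\begin{gathered}
A_1+4A_2=-b,\qquad 8A_1+4A_2=3c,\\
4A_1+6A_2-2A_3=c .
\end{gathered}
\end{equation}
The solution of this system is
\begin{equation}\label{eq:A}
A_1=\frac{b+3c}{7},\quad A_2=-\frac{8b+3c}{28},\quad
A_3=\frac{c-16b}{28}.
\end{equation}
Every nonzero solution of $\D u=0$ oscillates at the epicyclic frequency
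as $T\to-\infty$, whereas Eq.~(\ref{eq:X1}) has a pure power-law expansion
there. By (ii) it is the physical solution.

\section{Remnant formulae}\label{sec:Rem}

We divide Eq.~(\ref{eq:raw3}) by Eq.~(\ref{eq:raw2}) and integrate, using
$h'=X_0$ and $qg_*/\sqrt{k\delta}=\delta^2$. Throughout the transition
this gives
\begin{align}
Q&=C-\frac{q\Phi_*}{g_*}\,\delta^2\,W-q^2\delta\,\Phi_*\varphi_1X
+O(q\delta^4),\label{eq:inner}\\
W&=Y+\delta(\varphi-b)h=T+\delta\varphi h+O(\delta^2).\label{eq:W}
\end{align}
Here $C$ is a constant, $q^2\delta\sim q^{12/5}$, and
$q\delta^4\sim q^{13/5}$.

\subsection{Matching to the inspiral and the plunge}\label{subsec:match}

The inspiral fixes $C$. In that stage, at fixed orbital frequency,
\begin{equation}\label{eq:insp}
Q=Q_0+qQ_1(\Omega)+q^2Q_2(\Omega)+O(q^3),
\end{equation}
with $dQ_1/dL_c=\Phi/g$. In particular $Q_1$ is stationary at $\Omega_*$.

We compare the two expansions as functions of $\ell$. After the shifts
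(\ref{eq:shift}), the inspiral has $x=\sqrt\ell+O(q)$, and its frequency
differs by $O(q)$ from the geodesic one. The coefficients of both $O(q)$
terms stay bounded as $\ell\to0$. By the stationarity of $Q_1$, the
$\ell$-independent terms in the small-$\ell$ expansion of
Eq.~(\ref{eq:insp}) are therefore
$Q_0+qQ_1(\Omega_*)+q^2Q_2(\Omega_*)$. Higher orders contribute at order
$q^3$, up to logarithms.

In Eq.~(\ref{eq:inner}) we may replace $h(T)$ by $h(Y)$ and $X$ by
$X_0(Y)$, within the remainder. By Eq.~(\ref{eq:early}), none of $Y$,
$h(Y)$ and $X_0(Y)$ has a constant term as $Y=-\ell/\delta^2\to-\infty$.
Matching the $\ell$-independent terms gives
\begin{equation}\label{eq:C}
C=Q_0+qQ_1(\Omega_*)+q^2Q_2(\Omega_*)+O(q^{13/5}).
\end{equation}

We now turn to the plunge. At fixed $r<r_*$ the specific energy and
angular momentum differ from their ISCO values by $O(q^{4/5})$. By (iii),
\begin{equation}\label{eq:outer}
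Q=Q_\rem+q^2U(r)+O(q^{14/5}),
\end{equation}
where $U(r)=\int_{t(r)}^\infty\Phi\,dt$ is computed for the geodesic plunge
from the ISCO, including the ringdown. That geodesic has
$x\simeq-6/(kt^2)$ at early times, so $U$ diverges as $r\to r_*$. Its
finite part is
\begin{equation}\label{eq:U}
U_0=\lim_{r\to r_*^-}\left[U(r)
-\Phi_*\sqrt{\frac{12}{(\kappa^2)'_*\,(r_*-r)}}\,\right],
\end{equation}
with $(\kappa^2)'=d\kappa^2/dr$. The $x$-independent terms in the
small-$|x|$ expansion of Eq.~(\ref{eq:outer}) are $Q_\rem+q^2U_0$.

To compare, we write $W$ as a function of $X=-6/\xi^2$. At fixed $X$, the
correction $X_1$ displaces $T$ by $-\delta X_1/X_0'$.
Equation~(\ref{eq:late}) gives $s=\xi+O(\xi^5)$, and
\begin{equation}
\frac{X_0^2}{X_0'}=-\frac3\xi+O(\xi^3),\qquad
\frac{T}{X_0'}=O(\xi^3).
\end{equation}
Inserting Eq.~(\ref{eq:X1}) in Eq.~(\ref{eq:W}), we find through order
$\delta$
\begin{multline}\label{eq:Wlate}
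W=T_0-\xi+O(\xi^5)+\delta\,(\varphi-A_1)h_0\\
+\delta\left[\frac{3A_2+\frac32d-6(\varphi-A_1)}{\xi}+O(\xi^3)\right].
\end{multline}

Since $\xi=\sqrt{6\delta/|x|}$, the term $-\xi$ contributes
$q^2\Phi_*\sqrt{6/(k|x|)}$ to $Q$. This is exactly the divergence
subtracted in Eq.~(\ref{eq:U}). The term in $\delta/\xi$ contributes a
multiple of $q^2|x|^{1/2}$, and the $\varphi_1$ term of
Eq.~(\ref{eq:inner}) is a multiple of $q^2x$. Both belong to the expansion
of $q^2U$. The $\varphi_1$ term was the only one of order $q^{12/5}$, so
nothing of that order reaches the remnant.

Equating the $x$-independent terms, we obtain
\begin{multline}\label{eq:master}
Q_\rem=Q_0+qQ_1(\Omega_*)+q^2\left[Q_2(\Omega_*)-U_0\right]\\
-\frac{q\Phi_*}{g_*}\left[T_0\delta^2+h_0(\varphi-A_1)\delta^3\right]
+O(q^{13/5}).
\end{multline}
By Eqs.~(\ref{eq:bcphi}) and (\ref{eq:A}),
\begin{equation}\label{eq:invariant}
\varphi-A_1=\frac{d}{dx}\ln\left[\Phi\,g^{-1/7}
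\left(\frac{\kappa^2}{x}\right)^{-3/7}\right]_{x=0}.
\end{equation}

\subsection{Final mass and spin}\label{subsec:final}

The mass and spin absorbed by the large hole during the inspiral are
$q\,\Delta M$ and $q\,\Delta S$, where~\cite{KLP}
\begin{equation}
\Delta M=\int_{r_*}^\infty\frac{F_H}{F}E_c'\,dr,\quad
\Delta S=\int_{r_*}^\infty\frac{F_H}{F}L_c'\,dr .
\end{equation}
The linear coefficients are then
\begin{align}
e_1&=1-E_*-\Delta M,\\
j_1&=L_*+\Delta S-2a\,(E_*+\Delta M).
\end{align}

We divide the mass by $m=1+q$ and use $q=\eta+2\eta^2+O(\eta^3)$. These
steps change the fractional terms only at order $\eta^{14/5}$. With the
Kerr expressions of Appendix~\ref{app:kerr}, Eq.~(\ref{eq:master}) becomes
our main result:
\begin{multline}\label{eq:mass}
\frac{M_\rem}{m}=1-e_1\eta-e_2\eta^2\\
-\Gamma\,\Phi_M\left[T_0\,\eta^{9/5}+h_0R\,\sigma_M\,\eta^{11/5}\right]
+O(\eta^{13/5}),
\end{multline}
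\begin{multline}\label{eq:spin}
\alpha_\rem=\alpha_2+j_1\eta-j_2\eta^2\\
-\Gamma\,\Phi_\alpha\left[T_0\,\eta^{9/5}
+h_0R\,\sigma_\alpha\,\eta^{11/5}\right]+O(\eta^{13/5}).
\end{multline}
Here all functions are evaluated at $r_*$, $\Delta=r^2-2r+a^2$, and
\begin{equation}\label{eq:R}
R=\left(\frac{4r^7F^2}{\Omega^2}\right)^{1/5},\qquad
\Gamma=\frac{R^2}{r^2F\sqrt{3\Delta}} .
\end{equation}
For $i=M,\alpha$, with primes denoting $d/dr$,
\begin{equation}\label{eq:sigma}
\sigma_i=\frac{\Phi_i'}{\Phi_i}-\frac{F'}{7F}
+\frac{9\Omega\sqrt r}{7}+\frac{19}{28r}-\frac{5(r-1)}{7\Delta}.
\end{equation}
The quadratic coefficients are
\begin{equation}\label{eq:quad}
\begin{split}
e_2&=e_1+\left[U_0-Q_2(\Omega_*)\right]_{Q=M_B},\\
j_2&=-2j_1+\left[U_0-Q_2(\Omega_*)\right]_{Q=J_B/M_B^2}.
\end{split}
\end{equation}

Although the $\eta^{11/5}$ terms lie beyond the quadratic ones, they
require only the first-order fluxes and their slopes at the ISCO. The
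conservative self-force, the spin $\alpha_1$, and the merger and ringdown
radiation enter only through $e_2$ and $j_2$.

Both $\Phi_M$ and $\Phi_\alpha=(r^{3/2}-a)F_\infty$ are positive. Any
formula that is twice differentiable at $\eta=0$ therefore has an error at
least of order $\eta^{9/5}$, however it is calibrated. This applies to the
fits of Refs.~\cite{HL,HBR,UIB,IWK}. A formula that includes the results
of Refs.~\cite{KLP,OT} and the exact quadratic term still has an error of
order $\eta^{11/5}$ whenever $\sigma_i\neq0$.
Equations~(\ref{eq:mass}) and (\ref{eq:spin}) reduce that error to
$O(\eta^{13/5})$ with no additional free constant.

\subsection{Nonspinning binaries}\label{subsec:nonspin}

For $a=0$ the last three terms of Eq.~(\ref{eq:sigma}) sum to $5/28$. The
fluxes listed in Appendix~\ref{app:checks} give $R=2.924$,
$\sigma_M=-0.631$ and $\sigma_\alpha=-0.381$. Up to $O(\eta^{13/5})$,
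\begin{align}
\frac{M_\rem}{m}={}&1-0.05718\,\eta-0.0952\,\eta^{9/5}\nonumber\\
&-e_2\eta^2+0.188\,\eta^{11/5},\label{eq:mass0}\\
\alpha_\rem={}&3.4644\,\eta-1.399\,\eta^{9/5}\nonumber\\
&-j_2\eta^2+1.67\,\eta^{11/5}.\label{eq:spin0}
\end{align}
The new term is not a small adjustment to the Ori-Thorne term. At
$\eta=10^{-2}$ it cancels $31\%$ of that term in the mass and $19\%$ in the
spin. At $\eta=10^{-4}$ the fractions are still $5\%$ and $3\%$.

Published simulations allow a rough test that does not require $j_2$.
Neglecting the small $\Delta S$, we define
\begin{equation}
\begin{gathered}
w_0=(2\sqrt3\,\eta-\alpha_\rem)/\eta^2,\\
w_1=w_0-1.399\,\eta^{-1/5},\qquad w_2=w_1+1.67\,\eta^{1/5}.
\end{gathered}
\end{equation}
Equation~(\ref{eq:spin0}) predicts $w_2=j_2+O(\eta^{3/5})$.
Table~\ref{tab:drift} shows that $w_0$ drifts by $0.94$ between $q=1/3$ and
$q=1/15$. The Ori-Thorne term reduces the drift to $0.43$ and the new term
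reduces it to $0.18$, with nothing fitted.

\begin{table}
\caption{Scaled spin deficit of nonspinning binaries before and after
removing the fractional terms. The data are the horizon spins of
Ref.~\cite{HL} and, for $q=1/15$, Ref.~\cite{Zeno}. The last row has a
common uncertainty of about $0.07$.}\label{tab:drift}
\begin{ruledtabular}
\begin{tabular}{lccc}
$q$ & $w_0$ & $w_1$ & $w_2$\\
\hline
1/3  & 3.098 & 1.143 & 2.338\\
1/4  & 3.228 & 1.210 & 2.367\\
1/5  & 3.342 & 1.265 & 2.391\\
1/6  & 3.464 & 1.334 & 2.432\\
1/15 & 4.04  & 1.57  & 2.52\\
\end{tabular}
\end{ruledtabular}
\end{table}

As an illustration, we can represent the remainder by a single
$\eta^{13/5}$ term and fix it, together with $j_2$, from the runs with
$q=1/3$ and $1/5$:
\begin{multline}\label{eq:cal}
\alpha_\rem\approx2\sqrt3\,\eta-1.399\,\eta^{9/5}-2.659\,\eta^2\\
+1.67\,\eta^{11/5}+0.877\,\eta^{13/5}.
\end{multline}
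These two constants absorb higher orders, so they are not determinations
of the true coefficients. Table~\ref{tab:compare} compares this formula
with the simulations and with two fits. Extrapolated to $q=1/15$, it is
within $1\times10^{-4}$ of the simulation, against $6\times10^{-4}$ for
Ref.~\cite{HL} and $2\times10^{-4}$ for Ref.~\cite{IWK}. The last of these
differences is comparable to the error of the run. At $q=1/6$ our formula
is off by $3\times10^{-4}$ and Ref.~\cite{IWK} is closer. For $q\leq1/32$
all three formulae differ from the runs by more than they differ from one
another.

\begin{table}
\caption{Final spin of nonspinning binaries, from direct evaluation of
each formula. Simulation values are from Ref.~\cite{HL} for $q\geq1/6$ and
from Ref.~\cite{Zeno} otherwise. Parentheses give the difference between
horizon and radiation measures reported in Ref.~\cite{Zeno}.}
\label{tab:compare}
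\begin{ruledtabular}
\begin{tabular}{llccc}
$q$ & Simulation & Eq.~(\ref{eq:cal}) & Ref.~\cite{HL} & Ref.~\cite{IWK}\\
\hline
1/3   & 0.54060    & input   & 0.54075 & 0.54047\\
1/4   & 0.47162    & 0.47163 & 0.47211 & 0.47125\\
1/5   & 0.41666    & input   & 0.41696 & 0.41618\\
1/6   & 0.37224    & 0.37256 & 0.37254 & 0.37210\\
1/15  & 0.1891(2)  & 0.18917 & 0.18849 & 0.18934\\
1/32  & 0.1006(25) & 0.09785 & 0.09763 & 0.09813\\
1/64  & 0.0520(3)  & 0.05130 & 0.05128 & 0.05147\\
1/128 & 0.0239(27) & 0.02631 & 0.02633 & 0.02638\\
\end{tabular}
\end{ruledtabular}
\end{table}

The corresponding test is inconclusive for the mass. The analogue of $w_0$
stays near $0.51$ over the range of Table~\ref{tab:drift}, while the two
fractional terms change by $0.06$. At these mass ratios the remainder must
therefore vary by a similar amount.

\section{Conclusions and Discussion}\label{sec:Discussion}

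We have carried the particle limit of the remnant mass and spin of
nonprecessing binaries from an error $O(\eta^2)$ to an error
$O(\eta^{13/5})$. The key step is the exact solution (\ref{eq:X1}). It
shows that, to this order, the transition affects the remnant only through
the two Laurent constants of the tritronqu\'ee pole. The position $T_0$
gives the Ori-Thorne term, and the constant $h_0$ gives the new one. Future
fits can impose both terms exactly, at any subextremal spin of the large
hole.

The result has three limitations. First, it is asymptotic. We claim no
gain over existing fits or surrogates at comparable masses, and present
simulations are not accurate enough to isolate the $\eta^{11/5}$ term.
Second, we have not evaluated $e_2$ and $j_2$, and the stated accuracy is
reached only once they are supplied. Equation~(\ref{eq:quad}) reduces this
task to second-order inspiral quantities and first-order plunge waveforms,
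of the kinds computed for nonspinning binaries in Refs.~\cite{PWWM,KCP}.
Third, the expansion is not uniform as $\alpha_2\to1$, where the transition
scales differently~\cite{Kesden,CFJ}.

We have not improved the recoil and peak luminosity formulae of
Ref.~\cite{HL}. Those quantities depend on the plunge waveform itself. The
solution of Sec.~\ref{subsec:solution} provides initial data for computing
their fractional corrections. Since the same Painlev\'e equation governs
inclined orbits~\cite{RBKJ}, we also expect the method to extend to
precessing binaries.

\appendix

\section{Kerr coefficients}\label{app:kerr}

We define
\begin{align}
P&=r^2-6r+8a\sqrt r-3a^2,\\
N&=r^{3/2}-3\sqrt r+2a .
\end{align}
The circular-orbit formulae of Ref.~\cite{BPT} imply
\begin{equation}\label{eq:circ}
L_c'=\frac{E_c'}{\Omega}=\frac{P}{2\Omega r^{7/4}N^{3/2}},\qquad
\kappa^2=\frac{\Omega^2P}{r^2},
\end{equation}
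and the ISCO is at $P=0$. The identities $P'=2N/\sqrt r$ and
$P=4\sqrt rN-3\Delta$ hold for all $r$. At the ISCO they give
\begin{equation}\label{eq:iscoids}
\begin{gathered}
N=\frac{3\Delta}{4\sqrt r},\qquad \frac{N'}{N}=\frac{2(r-1)}{\Delta},\\
L_c''=\frac{2}{\Omega r^2\sqrt{3\Delta}},\qquad
(\kappa^2)'=\frac{3\Omega^2\Delta}{2r^3}.
\end{gathered}
\end{equation}

At the ISCO we also have $x'^2=L_c''/2$ and $k=(\kappa^2)'/(2x')$. Writing
$\delta=x'Rq^{2/5}$ in Eq.~(\ref{eq:scale}), we find
\begin{equation}
R^5=\frac{g^2}{kx'^5}=\frac{8g^2}{(\kappa^2)'\,(L_c'')^2}=4g^2r^7 .
\end{equation}
Moreover $\delta^2/g=\Gamma q^{4/5}$ with $\Gamma=L_c''R^2/(2g)$. This
proves Eq.~(\ref{eq:R}).

For Eq.~(\ref{eq:sigma}) we set $\rho=r-r_*$ and
\begin{align}
p&=\frac{P''}{2P'}=\frac{N'}{2N}-\frac{1}{4r},\\
\gamma&=-\frac{\Omega'}{\Omega}-\frac{7}{4r}-\frac{3N'}{2N},
\end{align}
both at $r_*$. Equation~(\ref{eq:circ}) gives
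$L_c'\propto\rho\,[1+(p+\gamma)\rho+\dots]$. Integrating and taking the
square root, $x\propto\rho\,[1+\frac13(p+\gamma)\rho+\dots]$. Hence
\begin{align}
3\left(\ln\frac{\kappa^2}{x}\right)'
&=\frac{6\Omega'}{\Omega}-\frac6r+2p-\gamma\nonumber\\
&=\frac{7\Omega'}{\Omega}-\frac{19}{4r}+\frac{5N'}{2N}.
\end{align}
By Eq.~(\ref{eq:invariant}),
$\delta(\varphi-A_1)=Rq^{2/5}\sigma$, where
\begin{equation}
\sigma=\frac{\Phi'}{\Phi}-\frac{F'}{7F}-\frac{6\Omega'}{7\Omega}
+\frac{19}{28r}-\frac{5N'}{14N}.
\end{equation}
With $\Omega'/\Omega=-\frac32\Omega\sqrt r$ and Eq.~(\ref{eq:iscoids}),
this is Eq.~(\ref{eq:sigma}).

\section{Consistency checks and numerical inputs}\label{app:checks}

The exponents in Eq.~(\ref{eq:invariant}) can be checked without solving
Eq.~(\ref{eq:lin}). Suppose the bracket were
$\Phi g^{-u}(\kappa^2/x)^{-v}$. The remnant cannot depend on the time
parameter. Replacing $dt$ by $dt/n(x)$ multiplies each of $\Phi$, $g$ and
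$\kappa$ by $n$, so $u+2v=1$. Nor can the remnant change if the energy
replaces $L$ as the slow variable. This multiplies $g$ by $\Omega$. Since
$dE_c=\Omega\,dL_c$, it multiplies $x$ by a constant times $\Omega^{1/3}$,
to first order about the ISCO, so $u=v/3$. The two conditions give $u=1/7$
and $v=3/7$, as found above.

A second check uses the early-time limit. Equations~(\ref{eq:early}),
(\ref{eq:X1}) and (\ref{eq:A}) give
\begin{equation}
X_1\simeq\left(\tfrac13A_1+A_2-A_3\right)(-T)=\tfrac13b\,(-T).
\end{equation}
This agrees with the adiabatic relation $X=\sqrt{-Y}$ and
Eq.~(\ref{eq:Ysol}).

The constants (\ref{eq:constants}) come from Adali and Tanveer~\cite{AT}.
They study the tritronqu\'ee solution of $y''+6y^2-z=0$, which is
Eq.~(\ref{eq:PI}) with $X_0=6^{3/5}y$ and $T=-6^{1/5}z$. They prove that
its first pole lies within $4.1\times10^{-6}$ of $z_0=-770766/323285$.
They also prove that, on $|z-z_0|=0.7$, it is within $2.35\times10^{-5}$ of
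a Laurent polynomial whose quartic coefficient is $a_2=19949/321055$. Thus
$T_0\simeq-6^{1/5}z_0$ and $h_0\simeq14\cdot6^{4/5}a_2$. Cauchy's estimate
bounds the error in $h_0$ by $0.006$.

Numerical fluxes enter only in Sec.~\ref{subsec:nonspin}. We use the
standard Schwarzschild values (see, e.g., Refs.~\cite{BS,Akcay})
\begin{equation*}
10^4F=9.40339,\ 4.00163,\ 1.96105,\ 1.05933,\ 0.615163
\end{equation*}
at $r=6,7,8,9,10$. To obtain the slope at $r=6$ we interpolate
$\ln[(1-3/r)r^5F]$ by a polynomial in $1/r$. Using the first two, three,
four and five points gives $rF'/F=-5.65$, $-5.69$, $-5.69$ and $-5.69$. An
error of $0.01$ in this slope would change the $\eta^{11/5}$ coefficients
by less than $0.5\%$. The horizon fraction $F_H/F$ is $3.26\times10^{-3}$
at $r=6$ and $1.32\times10^{-3}$ at $r=7$. A power law through these two
values gives $rF_\infty'/F_\infty=-5.67$, $\Delta M\approx1\times10^{-5}$
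and $\Delta S\approx3\times10^{-4}$.

\end{document}
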